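\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}

\title{The Dobrushin Comparison Theorem\\ in the Whole High-Temperature Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The comparison theorem of Dobrushin, and its extension to blocks by
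Rebeschini and van Handel, bound the distance from a Gibbs measure to an
arbitrary measure by the discrepancy of their local conditional
distributions. Both assume that a local dynamics contracts. For bounded
finite-range interactions on $\Z^d$, we replace this assumption by a mixing
condition that is necessary for the conclusion. The interactions that satisfy
the condition form an open set, and the comparison theorem holds, with an
exponentially decaying kernel, on the entire connected component of infinite
temperature. In every such model it therefore holds down to the first
temperature at which weak mixing fails, and it fails there. For the Potts model
this is the critical temperature. Connectedness cannot be dropped: in each
dimension $d\ge3$ we construct an interaction that satisfies the mixing
condition and violates the comparison theorem.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

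\section{Introduction}

A random field is usually given to us through its local conditional
distributions. Suppose that a second field has almost the same conditional
distributions. Are the two fields close, with an error that does not grow with
the number of sites? This question comes up whenever a model is perturbed,
misspecified, or sampled by an approximate algorithm.

The classical answer is the comparison theorem of Dobrushin
\cite{Dob70,Fol82}. If $\rho$ is a Gibbs measure whose single-site influences
are small, then every probability measure $\tilde\rho$ satisfies
\begin{equation}\label{eq:intro}
  |\rho f-\tilde\rho f|\le\sum_{i,j}\delta_if\,D_{ij}\,b_j .
\end{equation}
Here $\delta_if$ is the oscillation of $f$ at site $i$, and $b_j$ is the mean
discrepancy between the conditional distributions at site $j$. For finite-range
models the kernel $D$ decays exponentially. Rebeschini and van Handel
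\cite[Theorem 2.4]{RvH14} enlarged the scope of this inequality by allowing
updates of whole blocks, as in the uniqueness criteria of Dobrushin and
Shlosman \cite{DS85} and Weitz \cite{Wei05}.

To use their theorem one must exhibit block updates that contract. The natural
choice is to resample a large cube from its conditional distribution. This
works under strong spatial mixing, and on $\Z^2$ strong mixing for squares
follows from weak mixing \cite{MOS94}. In dimension three and higher, however,
the layer next to a frozen boundary can order while the bulk remains
disordered; see \cite{MO94}. A single boundary spin may then influence a whole
face of the cube, and the argument for contraction breaks down. On the other
hand, \eqref{eq:intro} with an exponentially decaying kernel implies weak
mixing. This leaves a gap between the sufficient condition and the necessary
one.

We close this gap for the high-temperature phase of every bounded finite-range
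interaction on $\Z^d$. No monotonicity or translation invariance is assumed,
and the spin space is any standard Borel space. We work with a condition,
\emph{mixing on cubes}, that is weaker than weak mixing. Theorem \ref{thm:main}
states that this condition is open, and that \eqref{eq:intro} holds on every
connected component that contains a single model covered by the block criterion
of \cite{RvH14}. In particular, as the temperature is lowered, the comparison
theorem and weak mixing fail for the first time at the same point.

The closest earlier work is that of Yin and Khemani \cite{YK26}, which builds
on \cite{MKS26}. Given a smooth path of interactions along which boundary
influences decay sufficiently fast, they construct a quasilocal Markov
evolution that carries one Gibbs measure to the other. When the path starts at
a product measure, they deduce a spectral gap for the Glauber dynamics. Our
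Lemma \ref{lem:transport} is a finite-volume version of such an evolution, and
we put it to two further uses. First, we apply it inside an induction on scales
to prove that mixing survives every small perturbation, so that no uniformity
along a path has to be assumed. For monotone systems, stability results were
obtained by dynamical methods in \cite{CDR,Ott20}. Second, we use it to build
block updates that contract even if the boundary layer orders: we heat the
inside of a cube to infinite temperature, resample it there, and cool it again.

It is natural to hope that mixing on cubes suffices by itself. We show that it
does not, by a hierarchical construction in which correlations at each scale
are hidden from all much smaller cubes. We also prove two restricted comparison
theorems that need no connectedness. Our setting is narrower than that of
\cite{RvH14}, which allows general sets of sites, general metrics and infinite
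range, and our constants are not explicit.

Section \ref{sec:results} contains the definitions and statements, and section
\ref{sec:proofs} the proofs. In section \ref{sec:appl} we determine exactly
where the comparison theorem holds for the Potts and Ising models.

\section{Main results}\label{sec:results}

\subsection{Setting and notation}

\subsubsection*{Sites and functions}

Let $I=\Z^d$ with the maximum norm $|\cdot|$. For real $t\ge0$ write
$B_i(t)=\{j:|j-i|\le t\}$ and $J^{+t}=\bigcup_{i\in J}B_i(t)$. Fix a standard
Borel probability space $(S,\psi)$ and put $\bbS=S^I$. Functions on $\bbS$ are
always bounded and measurable. A function is \emph{$J$-local} if it depends
only on the coordinates in $J$, and \emph{local} if this holds for a finite
$J$. We write $\osc f=\sup f-\inf f$ and
\[
  \delta_if=\sup\{|f(x)-f(z)|:x_j=z_j\text{ for }j\ne i\}.
\]
The total variation distance is $\|\mu-\nu\|=\sup_{\osc f\le1}|\mu f-\nu f|$.
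Restricting the supremum to $K$-local functions defines $\|\mu-\nu\|_K$.
A transition kernel on $\bbS$ is \emph{supported in $J$} if it changes only the
coordinates in $J$, with probabilities that depend only on those coordinates.

\subsubsection*{Interactions}

Fix an integer $r\ge1$. An \emph{interaction} is a family
$\Phi=(\Phi_j)_{j\in I}$ such that $\Phi_j$ is $B_j(r)$-local and
$\|\Phi\|:=\sup_j\|\Phi_j\|_\infty<\infty$. Topological terms refer to this
norm. For finite $J$, define the kernel $\gamma^J=\gamma^J_\Phi$ on $\bbS$ by
\[
  \gamma^Jf(x)=
  \frac{\int(fe^{H_J})(z^Jx^{I\setminus J})\,\psi^{\otimes J}(dz^J)}
       {\int e^{H_J}(z^Jx^{I\setminus J})\,\psi^{\otimes J}(dz^J)},
  \qquad H_J=\sum_{j\in J^{+r}}\Phi_j .
\]
It is supported in $J^{+2r}$, and $\gamma^\Lambda\gamma^J=\gamma^\Lambda$ when
$J\subseteq\Lambda$. A \emph{Gibbs measure} is a probability measure $\rho$
with $\rho\gamma^J=\rho$ for every finite $J$. One always exists
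\cite[Theorem 4.23]{Geo11}.

\subsubsection*{Mixing}

For $k\le n$, the influence of the boundary of a cube on a concentric cube is
\[
  M_\Phi(k,n)=\sup_{i\in I}\sup_{x,z\in\bbS}
  \|\gamma_x^{B_i(n)}-\gamma_z^{B_i(n)}\|_{B_i(k)}.
\]
This is nondecreasing in $k$ and nonincreasing in $n$. If $f$ is
$B_i(k)$-local and $l\ge k$, then $\gamma^{B_i(l)}f$ is $B_i(l+2r)$-local.
Hence
\begin{equation}\label{eq:submult}
  M_\Phi(k,n)\le M_\Phi(k,l)\,M_\Phi(l+2r,n)\qquad(k\le l\le n-2r).
\end{equation}

\begin{defn}
An interaction $\Phi$ is \emph{weakly mixing} if there are $C,c>0$ such that
\[
  \|\gamma^J_x-\gamma^J_z\|_K\le C\card K\,e^{-c\dist(K,I\setminus J)}
\]
for all finite $K\subseteq J$ and all $x,z$. It is \emph{mixing on cubes} if
\begin{equation}\label{eq:cubes}
  M_\Phi(n^\alpha,n)=O(n^{-p})\quad\text{for all }0<\alpha<1\text{ and }p>0.
\end{equation}
The set of interactions that are mixing on cubes is denoted by $\cM$.
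\end{defn}

Each $\Phi\in\cM$ has a unique Gibbs measure. To check \eqref{eq:cubes}, no
rate of decay is needed: it suffices that
\begin{equation}\label{eq:norate}
  \lim_{n\to\infty}M_\Phi(n,\lambda n)=0\quad\text{for some }\lambda>1.
\end{equation}
Indeed, \eqref{eq:submult} then bounds $M_\Phi(n^\alpha,n)$ by a product of
order $\log n$ factors that tend to zero uniformly. Weak mixing implies
\eqref{eq:norate}, and therefore \eqref{eq:cubes}.

\subsection{Main result}

Given $\Phi$ and any probability measure $\tilde\rho$ on $\bbS$, let
$\tilde\gamma^{\{j\}}$ resample site $j$ from its conditional distribution
under $\tilde\rho$, and set
\[
  b_j=\|\tilde\rho-\tilde\rho\gamma^{\{j\}}\|
     =\int\tilde\rho(dx)\,\|\tilde\gamma_x^{\{j\}}-\gamma_x^{\{j\}}\| .
\]

\begin{defn}
An interaction has the \emph{comparison property} if there are a Gibbs measure
$\rho$ and constants $C,c>0$ such that
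\begin{equation}\label{eq:comp}
  |\rho f-\tilde\rho f|\le C\sum_{i,j\in I}\delta_if\,e^{-c|i-j|}\,b_j
\end{equation}
for every probability measure $\tilde\rho$ on $\bbS$ and every local function
$f$.
\end{defn}

This is the conclusion of the classical theorem for the discrete metric.
Nothing is assumed about $\tilde\rho$, and the errors are single-site errors,
averaged under $\tilde\rho$. The inequality extends to the quasilocal functions
of \cite{RvH14} by bounded convergence.

The next definition is the hypothesis of \cite[Theorem 2.4]{RvH14}, for updates
of bounded range and uniformly in the site.

\begin{defn}\label{def:block}
An interaction satisfies the \emph{block condition} if there are $\ell\ge1$, a
cover $\mathcal J$ of $I$ by sets of diameter at most $\ell$, weights $w_J>0$,
and kernels $\kappa^J$ with the following properties.
\begin{enumerate}
\item $\kappa^J$ is supported in $J^{+\ell}$, changes only the spins in $J$,
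and satisfies $\gamma^J\kappa^J=\gamma^J$.
\item For some couplings $Q^J_{x,z}(d\omega,d\omega')$ of the laws of the spins
in $J$ under $\kappa^J_x$ and $\kappa^J_z$, the matrices
\[
  W_{ij}=\mathbf 1_{i=j}\sum_{J\ni i}w_J,\qquad
  R_{ij}=\sup_{x=z\text{ off }j}\ \sum_{J\ni i}w_J\,
         Q^J_{x,z}(\omega_i\ne\omega_i')
\]
satisfy $W_{ii}\le1$ and $\sup_i\sum_j(\Id-W+R)^n_{ij}\to0$ as $n\to\infty$.
\end{enumerate}
\end{defn}

The zero interaction satisfies this condition with single-site updates,
$W=\Id$ and $R=0$. Our main theorem is proved in sections
\ref{sec:transport}--\ref{sec:mainproof}.

\begin{theorem}\label{thm:main}
The set $\cM$ is open, and the following hold.
\begin{enumerate}
\item If $\Phi^0$ satisfies the block condition, then $\Phi^0\in\cM$, and every
interaction in the connected component of $\Phi^0$ in $\cM$ has the comparison
property. This applies in particular to $\Phi^0=0$.
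\item Conversely, every interaction with the comparison property is weakly
mixing, and so belongs to $\cM$.
\end{enumerate}
\end{theorem}

When only the temperature varies, we obtain a sharp threshold.

\begin{cor}\label{cor:threshold}
Let $\Phi$ be any interaction, and let
$\beta_*=\inf\{\beta\ge0:\beta\Phi\notin\cM\}\in(0,\infty]$.
\begin{enumerate}
\item For $0\le\beta<\beta_*$, the interaction $\beta\Phi$ has the comparison
property and is weakly mixing.
\item If $\beta_*<\infty$, then $\beta_*\Phi$ is not weakly mixing, and it
satisfies no inequality \eqref{eq:intro}, valid for all $\tilde\rho$ and local
$f$, with $D_{ij}=o(|i-j|^{-2d})$ as $|i-j|\to\infty$.
\end{enumerate}
\end{cor}

Thus the qualitative condition \eqref{eq:norate}, if it holds on an interval
$[0,\beta]$, improves itself to exponential mixing for regions of every shape.

\subsection{The role of connectedness}

The comparison property does not hold on all of $\cM$.

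\begin{theorem}\label{thm:counter}
For each $d\ge3$ there are a finite spin space and an interaction $\Phi\in\cM$
with $r=1$ such that $\limsup_nM_\Phi(n,2n)>0$. This interaction is not weakly
mixing and does not have the comparison property. In particular, $\cM$ is not
connected.
\end{theorem}

Connectedness becomes unnecessary if we restrict either the quantity to be
estimated or the measure $\tilde\rho$. Write
$\bar b_j=\operatorname{ess\,sup}_x\|\tilde\gamma_x^{\{j\}}-\gamma_x^{\{j\}}\|$,
where the essential supremum refers to $\tilde\rho$.

\begin{theorem}\label{thm:single}
Let $\rho$ be a Gibbs measure for $\Phi$.
\begin{enumerate}
\item Suppose that $S$ is finite and $\psi$ has full support. Then $\Phi$ is
weakly mixing if and only if there are $C,c>0$ such that
\[
  \|\rho-\tilde\rho\|_K\le C\card K\sum_{j\in I}e^{-c\dist(j,K)}\,\bar b_j
\]
for every probability measure $\tilde\rho$ and finite set $K$.
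\item Suppose that $\Phi\in\cM$. There are $\varepsilon>0$ and constants $C_p$
such that, if $\tilde\rho$ is a Gibbs measure for $\tilde\Phi$ and
$\|\tilde\Phi-\Phi\|\le\varepsilon$, then
\[
  |\rho f-\tilde\rho f|\le C_p\sum_{i,j\in I}\delta_if\,(1+|i-j|)^{-p}\,
  \|\tilde\Phi_j-\Phi_j\|_\infty
\]
for every $p>0$ and local function $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
One question is left open. We do not know whether weak mixing of a single
interaction, for regions of every shape, implies the full comparison property.
By Theorem \ref{thm:main}, a counterexample would have to lie in a component of
$\cM$ on which the block condition fails everywhere.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Transport between specifications}\label{sec:transport}

As in \cite{RvH14}, a nonnegative matrix $V$ is a \emph{Wasserstein matrix} for
a kernel $P$ if $\delta_jPf\le\sum_i\delta_if\,V_{ij}$ for every $j$ and local
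$f$. These matrices pass to mixtures of kernels. If $V,V'$ belong to $P,P'$,
then $V'V$ belongs to $PP'$. We say that $V$ is \emph{trivial off $J$} if
$V_{ij}=\mathbf 1_{i=j}$ unless $i,j\in J$. Every kernel supported in a finite
set $J$ has the Wasserstein matrix $\Id+\mathbf 1_{J\times J}$.

The following lemma realizes a change of interaction by a Markov evolution made
of mostly local jumps; compare \cite{YK26}.

\begin{lem}\label{lem:transport}
Let $p\ge0$, $q=2p+4d+2$, $\varepsilon>0$ and $H\ge1$. Let $n\ge r$ be an
integer, and let $A^{+n}\subseteq\Lambda$ with $\diam\Lambda\le n^2$. Suppose
that $\|\Psi^1-\Psi^0\|\le\varepsilon$, that $\Psi^1_j=\Psi^0_j$ for
$j\notin A$, and that $\Psi^s=(1-s)\Psi^0+s\Psi^1$ satisfies
\[
  M_{\Psi^s}(r,l)\le Hl^{-q}\qquad\text{for }0\le s\le1,\ l=r,\ldots,n.
\]
Then there is a kernel $T$, supported in $\Lambda^{+2r}$, such that
$\gamma^\Lambda_{\Psi^0}T=\gamma^\Lambda_{\Psi^1}$. It has a Wasserstein matrix
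$V$, trivial off $\Lambda^{+2r}$, with
\[
  V_{ij}\le G(i-j),\qquad \sum_{k\in I}(1+|k|)^pG(k)\le e^{C\varepsilon H}.
\]
Here $C$ depends only on $d,r,p$, and $G$ depends only on
$d,r,p,\varepsilon H$.
\end{lem}

\begin{proof}
Write $\gamma_s=\gamma_{\Psi^s}$ and $g_j=\Psi_j^1-\Psi_j^0$. Differentiation
gives
\begin{equation}\label{eq:deriv}
  \partial_s\gamma_s^\Lambda f=
  \sum_{j\in A}\gamma_s^\Lambda\bigl((g_j-\gamma_s^\Lambda g_j)f\bigr).
\end{equation}
For $j\in A$, let $J_{j,l}=B_j(l)$ for $r\le l\le n$, and $J_{j,n+1}=\Lambda$.
Put $h_{j,r-1}=g_j$, and for $r\le l\le n+1$ put
\[
  h_{j,l}=\gamma_s^{J_{j,l}}g_j,\qquad u_{j,l}=h_{j,l-1}-h_{j,l}.
\]
Since $h_{j,l}=\gamma_s^{J_{j,l}}h_{j,l-1}$, we have
\[
  g_j-\gamma_s^\Lambda g_j=\sum_{l=r}^{n+1}u_{j,l},\qquad
  \gamma_s^{J_{j,l}}u_{j,l}=0,\qquad
  |u_{j,l}|\le\osc h_{j,l-1}\le\lambda_l:=2\varepsilon H(2r/l)^q .
\]
Therefore
\[
  K_{j,l,s}f=\gamma_s^{J_{j,l}}\bigl((1+u_{j,l}/\lambda_l)f\bigr)
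\]
defines a transition kernel supported in $J_{j,l}^{+2r}$. It satisfies
$\lambda_l\gamma_s^\Lambda(K_{j,l,s}-\Id)f=\gamma_s^\Lambda(u_{j,l}f)$. With
$K_s=\sum_{j,l}\lambda_lK_{j,l,s}$ and $\lambda=\sum_{j,l}\lambda_l$, equation
\eqref{eq:deriv} becomes
$\partial_s\gamma_s^\Lambda=\gamma_s^\Lambda(K_s-\lambda\Id)$. This is a linear
equation with bounded, norm-continuous coefficients. Hence
$\gamma_1^\Lambda=\gamma_0^\Lambda T$ for the transition kernel
\[
  T=e^{-\lambda}\sum_{m\ge0}\int_{0<s_1<\cdots<s_m<1}
  K_{s_1}\cdots K_{s_m}\,ds_1\cdots ds_m .
\]
It has the Wasserstein matrix $V=e^{-\lambda}e^{\lambda\Id+U}=e^U$, where
\[
  U_{ii'}=\sum_{j,l}\lambda_l\,\mathbf 1\{i,i'\in J_{j,l}^{+2r}\}.
\]

For fixed $l\le n$, at most $Cl^d$ sites $j$ contribute to $U_{ii'}$, and none
do unless $|i-i'|\le2l+4r$. The terms with $l=n+1$ contribute at most
$C\varepsilon Hn^{2d-q}=C\varepsilon H(n^2)^{-p-d-1}$, and only if
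$|i-i'|\le n^2+4r$. Thus $U_{ii'}\le u(i-i')$ with
$u(k)=C\varepsilon H(1+|k|)^{-p-d-1}$. Take $G=\sum_mu^{*m}/m!$, and use that
the weight $(1+|k|)^p$ is submultiplicative.
\end{proof}

\subsection{Stability of mixing}

Lemma \ref{lem:transport} needs mixing only at scales smaller than $\Lambda$.
This makes an induction on scales possible.

\begin{prop}\label{prop:open}
For each $\Phi\in\cM$ there is $\varepsilon>0$ such that
$\bar M:=\sup_{\|\Psi-\Phi\|\le\varepsilon}M_\Psi$ satisfies \eqref{eq:cubes}.
\end{prop}

\begin{proof}
For the moment let $\varepsilon>0$ be arbitrary. Let $p\ge d+1$,
$q=2p+4d+2$ and $H\ge1$. Suppose, for a large integer $N$, that
\begin{equation}\label{eq:ih}
  \bar M(r,l)\le Hl^{-q}\qquad\text{for }l=r,\ldots,N-1.
\end{equation}
Let $\|\Psi-\Phi\|\le\varepsilon$. Apply Lemma \ref{lem:transport} with
$\Lambda=B_i(N)$, $A=B_i(3N/4)$, $n=\lfloor N/4\rfloor$ and $\Psi^1=\Psi$,
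taking $\Psi^0$ equal to $\Phi$ on $A$ and to $\Psi$ elsewhere. Every $\Psi^s$
lies within $\varepsilon$ of $\Phi$.

Let $1\le k\le N/4$, and let $f$ be $B_i(k)$-local with $\osc f\le1$. Obtain
$g$ from $Tf$ by freezing the coordinates outside $B_i(2k)$. Then $\osc g\le1$
and
\[
  \|Tf-g\|_\infty\le\sum_{j\notin B_i(2k)}\delta_jTf
  \le(3k)^dk^{-p}e^{C\varepsilon H}.
\]
Moreover, $\gamma^\Lambda_\Psi f=\gamma^\Lambda_{\Psi^0}Tf$ and
$\gamma^\Lambda_{\Psi^0}g=\gamma^\Lambda_{\Psi^0}\gamma_\Phi^{B_i(N/2)}g$.
Consequently
\begin{equation}\label{eq:key}
  \bar M(k,N)\le M_\Phi(2k,N/2)+2\cdot3^dk^{d-p}e^{C\varepsilon H}.
\end{equation}
Take $k=N^\alpha$ with $\alpha=(q+\frac12)/(q+1)$. Since $\Phi\in\cM$, the
first term decays faster than any power of $N$. Using \eqref{eq:submult} and
\eqref{eq:ih} with $l=\lfloor k\rfloor-2r$, we obtain
\begin{equation}\label{eq:gain}
  \bar M(r,N)\le C'He^{C\varepsilon H}N^{-q-1/2}
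\end{equation}
provided that $N\ge N_1$. The constants $C,C',N_1$ depend on $\Phi$ and $p$,
but not on $\varepsilon$ or $H$.

Now take $p=d+1$. Enlarge $N_1$ so that $C'e^CN_1^{-1/2}\le1$, and set
$H=N_1^q$ and $\varepsilon=1/H$. The bound $\bar M(r,N)\le HN^{-q}$ is trivial
for $N\le N_1$, and \eqref{eq:gain} extends it to all $N$ by induction.

Keep this $\varepsilon$. For any $q\ge6d+4$, estimate \eqref{eq:gain} shows
that $\bar M(r,N)=O(N^{-q})$ implies $\bar M(r,N)=O(N^{-q-1/2})$. Hence
\eqref{eq:ih} holds for every $q$ and all $N$, with $H$ depending on $q$. We
may thus use \eqref{eq:key} with $k=N^\alpha$ for any $0<\alpha<1$ and
arbitrarily large $p$, which gives \eqref{eq:cubes}.
\end{proof}

\subsection{Erasing kernels}

The property that we propagate through $\cM$ is the existence of updates that
forget nearly all of a cube.

\begin{defn}
An interaction is \emph{erasable} if, for every $\eta>0$, there are arbitrarily
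large integers $L$ and functions $v:B_0(L)\to[0,\infty)$ with
$\sum_iv(i)\le\eta L^d$ such that the following holds. For each cube
$B=B_k(L)$ there is a kernel $P^k$, supported in $B$, with
$\gamma^BP^k=\gamma^B$. It has a Wasserstein matrix $V^k$, trivial off $B$,
such that
\[
  \sum_jV^k_{ij}\le v(i-k)\qquad\text{for }i\in B.
\]
\end{defn}

\begin{lem}\label{lem:block}
The block condition implies erasability.
\end{lem}

\begin{proof}
We may use the diagonal coupling whenever $x$ and $z$ agree on $J^{+\ell}$.
Then $E=\Id-W+R$ vanishes for $|i-j|>2\ell$ and has bounded row sums. For a
cube $B$, define $E_B$ in the same way, using only the blocks with
$J^{+\ell}\subseteq B$. Let $\mathcal L=\sum w_J(\kappa^J-\Id)$, summed over
these blocks. By \cite[Lemma 3.5]{RvH14}, the Gibbs sampler
$\Id+\tau\mathcal L$ has the Wasserstein matrix $\Id+\tau(E_B-\Id)$ whenever
$\tau\sum w_J\le1$. Running it for a Poisson number of steps shows that
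$P=e^{t\mathcal L}$ has the Wasserstein matrix $e^{-t}e^{tE_B}$. This matrix is
trivial off $B$, and $\gamma^BP=\gamma^B$.

The $i$th rows of $E_B^n$ and $E^n$ agree if
$\dist(i,I\setminus B)>2\ell n$. So the $i$th row sum of $e^{-t}e^{tE_B}$ is at
most
\[
  e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\sup_{i'}\sum_jE^n_{i'j}
  +\sum_{n\ge\dist(i,I\setminus B)/2\ell}\frac{(Ct)^n}{n!}.
\]
The first term tends to zero as $t\to\infty$. For fixed $t$, the sum of the
second over $i\in B$ is $O(L^{d-1})$. Choose $t$ and then $L$ large.
\end{proof}

\begin{prop}\label{prop:transfer}
Erasability is locally constant on $\cM$.
\end{prop}

\begin{proof}
Let $\Psi,\Psi'$ lie in a ball provided by Proposition \ref{prop:open}, and
suppose that $\Psi$ is erasable. Take $\eta,L,v,P^k,V^k$ as in the definition,
with $L$ large. Put
\[
  n=\lceil2\sqrt L\rceil,\qquad A=B_k(L+r),\qquad\Lambda=A^{+n},\qquad
  L'=L+n+3r.
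\]
Let $\Psi^\circ$ equal $\Psi$ on $A$ and $\Psi'$ elsewhere. The segment from
$\Psi^\circ$ to $\Psi'$ lies in the same ball. Lemma \ref{lem:transport} with
$p=0$, applied in both directions, gives kernels $T',T$ with
\[
  \gamma^\Lambda_{\Psi'}T'=\gamma^\Lambda_{\Psi^\circ},\qquad
  \gamma^\Lambda_{\Psi^\circ}T=\gamma^\Lambda_{\Psi'}.
\]
Their Wasserstein matrices $V',V$ are dominated by a summable function $G$ that
does not depend on $k,L,\eta$.

The interactions $\Psi^\circ$ and $\Psi$ define the same kernel on $B_k(L)$, so
$\gamma^\Lambda_{\Psi^\circ}P^k=\gamma^\Lambda_{\Psi^\circ}$. Therefore
$T'P^kT$ preserves $\gamma^\Lambda_{\Psi'}$, and hence
$\gamma_{\Psi'}^{B_k(L')}$. It is supported in $B_k(L')$, and its Wasserstein
matrix $VV^kV'$ is trivial off this cube. Extend $v$ by $1$ on
$B_0(L')\setminus B_0(L)$ and by $0$ outside $B_0(L')$. For $i\in B_k(L')$, the
$i$th row sum of $VV^kV'$ is at most $v'(i-k)$, where $v'=\|G\|_1\,G*v$. Finally,
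\[
  \sum_iv'(i)\le\|G\|_1^2\,(\eta L^d+CL^{d-1/2}).
\]
As $\eta$ is arbitrary and $L$ is arbitrarily large, $\Psi'$ is erasable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

To pass from erasing kernels to a comparison bound, we combine the method of
estimates \cite{Fol82} with a minimization argument in the style of
\cite{DS85}.

\begin{prop}\label{prop:comp}
Every erasable interaction has the comparison property.
\end{prop}

\begin{proof}
Fix $L,v,P^k,V^k$ for $\eta=\frac12$, and abbreviate $B_k=B_k(L)$. Let $\rho$
be a Gibbs measure and $\tilde\rho$ any probability measure.

We first bound the error of a block by single-site errors. Let $Q$ be the
product, in any order, of the kernels $\gamma^{\{j\}}$ with $j\in B_k$. Then
$\|\tilde\rho-\tilde\rho Q\|\le\sum_{j\in B_k}b_j$. Since $\Phi$ is bounded,
$Q\ge\theta\gamma^{B_k}$ for a constant $\theta>0$ independent of $k$. The
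signed measure $\sigma=\tilde\rho-\tilde\rho\gamma^{B_k}$ satisfies
$\sigma\gamma^{B_k}=0$, so $\|\sigma Q\|\le(1-\theta)\|\sigma\|$. It also
satisfies $\sigma-\sigma Q=\tilde\rho-\tilde\rho Q$ and
$\sigma-\sigma P^k=\tilde\rho-\tilde\rho P^k$. Hence
\begin{equation}\label{eq:ak}
  a_k:=2\|\tilde\rho-\tilde\rho P^k\|\le4\|\sigma\|
  \le\frac4\theta\sum_{j\in B_k}b_j .
\end{equation}

Call $\xi\in[0,\infty)^I$ an \emph{estimate} if
$|\rho f-\tilde\rho f|\le\sum_i\delta_if\,\xi_i$ for every local $f$. The
constant vector $1$ is an estimate, and so is any finite pointwise limit of
estimates. The kernel $P^k$ fixes the function obtained from $f$ by freezing
the coordinates in $B_k$. Subtracting this function gives
$|\tilde\rho P^kf-\tilde\rho f|\le a_k\sum_{i\in B_k}\delta_if$. Since
$\rho P^k=\rho$, it follows that
\begin{equation}\label{eq:update}
  \xi\text{ is an estimate}\quad\Longrightarrow\quad
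  V^k\xi+a_k\mathbf 1_{B_k}\text{ is an estimate}.
\end{equation}

Let $m=\card B_0$ and $E_{ij}=m^{-1}\sum_{k:\,i\in B_k}V^k_{ij}$, so that
$\sum_k(V^k-\Id)=m(E-\Id)$. The row sums of $E$ are at most $\frac12$, and
$E_{ij}=0$ for $|i-j|>2L$. Thus $D=\sum_{n\ge0}E^n$ has row sums at most $2$,
and $D_{ij}\le2\cdot2^{-|i-j|/2L}$.

Let $\alpha$ be a strictly positive summable row vector, and put
$\omega=\alpha D$. By a diagonal argument and Fatou's lemma, some estimate
$\xi$ minimizes $\omega\xi$. By \eqref{eq:update},
\[
  0\le\omega(V^k-\Id)\xi+a_k\,\omega\mathbf 1_{B_k}\qquad\text{for every }k.
\]
The sum over $k$ converges absolutely, since $\omega E\xi\le\omega\xi<\infty$.
As $\omega(\Id-E)=\alpha$, we obtain from \eqref{eq:ak}
\[
  \alpha\xi\le\frac1m\sum_ka_k\,\omega\mathbf 1_{B_k}
  \le\frac4\theta\sum_{i,j}\alpha_iD_{ij}\sum_{|j'-j|\le2L}b_{j'}.
\]
For $\alpha_i=\delta_if+te^{-|i|}$, the left side is at least
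$|\rho f-\tilde\rho f|$. Letting $t\downarrow0$ gives \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\cM$ is open by Proposition \ref{prop:open}.

Suppose that \eqref{eq:intro} holds with some kernel $D$. For
$\tilde\rho=\gamma^J_x$ we have $b_j=0$ on $J$ and $b_j\le1$ elsewhere. Hence
\begin{equation}\label{eq:converse}
  \|\gamma_x^J-\gamma_z^J\|_K\le2\sum_{i\in K}\sum_{j\notin J}D_{ij}.
\end{equation}
If $D$ decays exponentially, this is weak mixing. Part 2 follows.

If $\Phi^0$ satisfies the block condition, it is erasable by Lemma
\ref{lem:block}. It then lies in $\cM$ by Proposition \ref{prop:comp} and part
2. By Proposition \ref{prop:transfer} its whole component is erasable, and
Proposition \ref{prop:comp} yields part 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The segment $\{\beta\Phi:0\le\beta<\beta_*\}$ lies in the component of zero.
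Since $\cM$ is open, $\beta_*>0$, and $\beta_*\Phi\notin\cM$ if
$\beta_*<\infty$. A kernel $D_{ij}=o(|i-j|^{-2d})$ would give
$M_{\beta_*\Phi}(n,2n)\to0$ by \eqref{eq:converse}, and hence
$\beta_*\Phi\in\cM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

We simulate a spin system exactly by a larger one with weaker interactions, in
such a way that small cubes of the new system reveal almost nothing about the
old one. We then iterate. The use of a hierarchy of simulations is inspired by
\cite{Gac01}. The hiding is done by three-party computation on shared secrets
\cite{Mau06}, enforced through local consistency checks as in \cite{IKOS07}. It
suffices to treat $d=3$, as the remaining sites of $\Z^d$ can be left free.

A \emph{network} consists of finitely many $\F_2$-valued variables and finitely
many strictly positive functions of them, called \emph{factors}. Its law is
proportional to the product of the factors. Its \emph{arity} is the largest
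number of variables in a factor, and its \emph{degree} is the largest number of
factors containing a variable. It has \emph{strength} at most $h$ if flipping
one variable changes the logarithm of each factor by at most $h$. A network is
\emph{drawn} if its variables and factors have positions in $\Z^3$, with each
variable within distance $1$ of its factors. The \emph{load} is the largest
number of variables and factors at one site.

Let $X,Y$ be families of random variables with positions in $\Z^3$. We call $Y$
a \emph{local image} of $X$ of range $\ell$ if there are independent noises
$(\zeta_k)_{k\in\Z^3}$, independent of $X$, such that each variable of $Y$ is a
function of the variables of $X$ and the noises within distance $\ell$. Ranges
add under composition.

The first lemma lets a factor read noisy copies of its variables without
changing the law of the originals.

\begin{lem}\label{lem:copy}
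Let $T$ be a factor of at most $14$ variables, of strength at most $h$. Let
$\mathsf N$ be the kernel that flips them independently with probabilities
$\varepsilon_l\le e^{-h}/200$. Then $T=\mathsf NT'$ for a factor $T'$ with
$T/2\le T'\le2T$. In particular, $T'$ has strength at most $h+2$.
\end{lem}

\begin{proof}
Let $\sigma_l$ flip the $l$th variable, and put
$t_l=\varepsilon_l/(1-2\varepsilon_l)$. Then
$\mathsf N^{-1}=\prod_l(\Id-t_l(\sigma_l-\Id))$. Expanding the product gives
\[
  |\mathsf N^{-1}T-T|\le T\Bigl(\prod_l\bigl(1+t_l(e^h+1)\bigr)-1\Bigr)\le T/2.
  \qedhere
\]
\end{proof}

\begin{prop}\label{prop:simulate}
There are positive integers $N,R_0,\lambda_0,h_0$ with the following property.
Call a drawn network \emph{standard} if it has arity at most $14$, degree at
most $2$ and load at most $N$. Let $\mathcal N$ be standard, of strength at
most $h$, where $h\ge h_0$ is an integer. Multiply its positions by
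$\lambda=\lambda_0h^2$. Then there is a standard network $\mathcal N'$ of
strength at most $h/2$, lying within distance $R_0\lambda$ of $\mathcal N$,
such that:
\begin{enumerate}
\item A sample of either network can be produced as a local image, of range
$R_0\lambda$, of a sample of the other.
\item If the sample $X'$ of $\mathcal N'$ is so produced from $X$, then for
every cube $B$ of radius $h$ and all $x,z$,
\[
  \|\mathbf P[X'\in\cdot\,|X=x]-\mathbf P[X'\in\cdot\,|X=z]\|_B\le e^{-h/4}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Implicit constants are absolute. The load $N$ is chosen in Step 3, and $h_0$ is
chosen last.

\medskip\noindent\textbf{Step 1: hiding.}
Consider a factor $T(x)$ of $\mathcal N$, normalized so that $\max T=1$. Let
$k=30h$ and $T_0=\lceil2^kT\rceil$. Since $T\ge e^{-14h}$, we have
$|\log T_0-\log(2^kT)|\le e^{-h}$.

Take a Boolean circuit with $O(h)$ gates that reads $x$ and a $k$-bit integer
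$t$, and tests whether $t<T_0(x)$. Let it also compute, on separate internal
wires, the parities $x_A=\sum_{l\in A}x_l$ of all nonempty sets $A$ of
variables of $T$. We arrange that each gate has at most two inputs, that each
wire is read at most twice, and that each $x_l$ is read just once, by a gate
$x_l'=x_l$. Write one equation for each gate and one for acceptance. These are
equations of degree at most two over $\F_2$. Each has at most three unknowns,
and each unknown occurs in at most three of them. For given $x$ the system has
exactly $T_0(x)$ solutions.

Replace every unknown $w$ by three \emph{shares} $w^i$, $i\in\Z/3\Z$, with sum
$w$. A variable of $\mathcal N$ uses the same shares for both of its factors.
Since a monomial involves at most two indices, each equation $Q=0$ takes the
form $\sum_iQ^i=0$, where $Q^i$ involves only shares of indices $i$ and $i+1$.
For the gate $x_l'=x_l$ we take $Q^i=(x_l')^i+x_l^i$. For each equation,
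introduce new variables $y^0,y^1,y^2$ and impose
\begin{equation}\label{eq:check}
  y^i+y^{i+1}=Q^i,\qquad i\in\Z/3\Z.
\end{equation}
These constraints have two solutions if $Q=0$, and none otherwise.

To correct rounding errors, introduce for each $A$ variables
$g_A^0,g_A^1,g_A^2$ and three factors
\[
  1+\tau_A(-1)^{g_A^i+g_A^{i+1}+x_A^i},\qquad
  \tau_A^3=\tanh\theta_A,\quad|\theta_A|\le2e^{-h}.
\]
Summing their product over the $g_A^i$ gives $8(1+\tau_A^3(-1)^{x_A})$, which
is proportional to $\exp(\theta_A(-1)^{x_A})$.

Finally, replace each constraint \eqref{eq:check} by a factor equal to $1$ if
it holds and to $e^{-h_1}$ otherwise, where $h_1=C_1h\ge h$. We call the result
the \emph{gadget} of $T$. It has $e^{O(h)}$ configurations. So for large $C_1$,
given the shares of $x$, the configurations that violate a constraint have at
most $e^{-h}$ times the weight of the others.

Let $Z_\theta$ be the total weight of the gadget given the shares of $x$. It
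depends only on $x$, because a change of the shares of $x_l$ with sum zero is
absorbed by a translation of the $y^i$ of the gate $x'_l=x_l$. By the preceding
estimates,
\[
  \log Z_\theta(x)=c(\theta)+\log T(x)+\sum_A\theta_A(-1)^{x_A}+E_\theta(x),
  \qquad|E_\theta|\le2e^{-h},
\]
where $E_\theta$ is continuous in $\theta$. Let $\hat E_\theta(A)$ denote its
Fourier--Walsh coefficients. By Brouwer's theorem, the map
$\theta\mapsto(-\hat E_\theta(A))_A$ has a fixed point in the cube
$|\theta_A|\le2e^{-h}$. For this $\theta$, the function $Z_\theta$ is exactly
proportional to $T$.

Replace each factor by its gadget. The resulting network $\mathcal N_1$ has
arity at most $8$, degree at most $7$ and strength at most $h_1$. Summing
shares yields a sample $X$ of $\mathcal N$. Conversely, given $X$, we sample
$\mathcal N_1$ by choosing the shares of each variable uniformly subject to
their sum, and then filling in the gadgets independently.

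Given its input shares, the law of a gadget is within $O(e^{-h/3})$ in total
variation of the \emph{ideal} law, in which $\theta=0$ and the constraints hold
exactly. Under the ideal laws, the variables of indices $i$ and $i+1$ have a
joint law that does not depend on $X$. Indeed, the shares and the variables
$g_A$ of these two indices, together with the $y^i$, are independent uniform
bits, and they determine each $y^{i+1}$ by \eqref{eq:check}. Therefore:
\begin{equation}\label{eq:hide}
  \parbox{0.82\textwidth}{given $X$, the variables of any two fixed indices in
  any $m$ gadgets have a law within $O(me^{-h/3})$ of one that does not depend
  on $X$.}
\end{equation}

\medskip\noindent\textbf{Step 2: drawing.}
We draw $\mathcal N_1$ so that no small cube sees all three indices. Let
$\Gamma\subset\mathbb R^3$ be the union of the segments $[v,v']$ with
$v,v'\in\Z^3$ and $|v-v'|\le1$. Since $\Gamma-\Gamma$ has measure zero, there
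is a small nondegenerate triangle $z_0z_1z_2$ for which the sets $\Gamma+z_i$
are disjoint. Put
\[
  F_i=(\Gamma+z_i)\cup([z_{i-1},z_i]+\Z^3).
\]
A point of $F_0\cap F_1\cap F_2$ would lie on two sides of a translated
triangle, and so be a translate of some $z_i$. But $z_i\notin F_{i+2}$, so the
intersection is empty. By periodicity and compactness, there is $\delta>0$ such
that every cube of radius $\delta$ misses one of the $F_i$. Fix an integer
$\lambda_0\ge4/\delta$.

Each variable or factor of $\mathcal N_1$ originates from a site $v$ of the
unscaled drawing of $\mathcal N$. It also carries an index $i$, where a factor
of index $i$ involves variables of indices $i$ and $i+1$. Assign to it the
point $v+z_i$. A variable of index $i$ is then joined to each of its factors by
a segment in $F_i$. Multiply by $\lambda_0$, round the points to $\Z^3$, and
replace the segments by nearest-neighbor paths of bounded length that stay
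within distance $2$ of them.

Only $O(Nh)$ objects originate from one site. For large $h$ we can give them
distinct labels in $\{0,\ldots,h^2-1\}$. Place an object with rounded point $u$
and label $c$ at $h^2u+(c,c,c)$. To join a variable of label $c$ to a factor of
label $c'$, first follow the rounded path, dilated by $h^2$ and shifted by
$(c,c,c)$. Then change the three coordinates of the shift from $c$ to $c'$, one
after another. The resulting lattice path has length $O(h^2)$, and each of its
sites has a coordinate congruent to $c$ or $c'$ modulo $h^2$. Hence each site
lies on $O(1)$ paths, with a constant that does not depend on $N$. The paths of
variables of index $i$ stay within $3h^2$ of $\lambda F_i$. So each cube of
radius $h^2$ misses the variables of some index and all their paths.

Along each path put a chain of copies of the variable. Consecutive copies are
joined by a factor equal to $1-\varepsilon$ if they agree and to $\varepsilon$
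otherwise, where $\varepsilon=e^{-2h_1}$. Let each factor of $\mathcal N_1$
read the last copies, and modify it by Lemma \ref{lem:copy}. The lemma applies
because $O(h^2)\varepsilon\le e^{-h_1}/200$ for large $h$. We obtain a drawn
network $\mathcal N_2$ of arity at most $8$, degree at most $7$, load $O(1)$
and strength at most $2h_1$.

The variables of $\mathcal N_1$ retain their law. Given these variables, the
chains leading to different factors are independent. For a given factor, the
conditional probability that some copy differs from its original is at most
\begin{equation}\label{eq:faithful}
  2\bigl((1+\varepsilon e^{h_1})^{O(h^2)}-1\bigr)=O(h^2e^{-h}).
\end{equation}

\medskip\noindent\textbf{Step 3: weakening.}
Consider a drawn network of arity at most $14$, degree at most $7$ and strength
at most $s$. Split each factor $T$ into two factors $\sqrt T$. Let each of them
read its own noisy copies of its variables, with flip probability
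$e^{-s/2}/200$, and modify it by Lemma \ref{lem:copy}. Then sum out each
original variable, which merges the links to its copies into one factor. Put
this factor and the copies at the position of the original.

The new network has arity at most $14$, degree at most $2$ and strength at most
$s/2+6$. Its load is at most $15$ times the old one. Given the originals, the
copies read by different factors are independent. Given the copies, the
originals are independent. So each network is a local image of the other, of
range $2$.

A bounded number of repetitions turns $\mathcal N_2$ into a network
$\mathcal N'$ of strength at most $h/2$. Its load is bounded by an absolute
constant, which we take as $N\ge2$. Composing the three steps gives part 1.

For part 2, the variables of $\mathcal N'$ in a cube of radius $h$ are a
function of fresh noise and of the variables of $\mathcal N_2$ in a cube of
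radius $h^2$. By \eqref{eq:faithful}, except with conditional probability
$O(Nh^3e^{-h})$, the latter equal their originals in $\mathcal N_1$. These
originals come from $O(N)$ gadgets and variables of $\mathcal N$, and they miss
one index. By \eqref{eq:hide}, the distance in part 2 is
$O(Ne^{-h/3}+Nh^3e^{-h})$. This is at most $e^{-h/4}$ for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We may assume $h_0\ge2R_0+2$. Put $h_j=2^jh_0$, $s_0=1$ and
$s_j=\lambda_0h_j^2s_{j-1}$. Fix $m\ge1$. Let $\mathcal N^m$ be an Ising chain
on the sites $0,\ldots,10R_0$ of a coordinate axis, with factors
$\exp(\mathbf 1_{x_l=x_{l+1}})$. Applying Proposition \ref{prop:simulate} with
$h=h_m,\ldots,h_1$ gives standard networks
$\mathcal N^{m-1},\ldots,\mathcal N^0$, where $\mathcal N^j$ has strength at
most $h_j$. We regard $\mathcal N^j$ as drawn on $s_j\Z^3$. Then each of
$\mathcal N^0$ and $\mathcal N^j$ is a local image of the other, of range
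$2R_0s_j$.

The network $\mathcal N^0$ has diameter at most $15R_0s_m$. It defines an
interaction with $r=1$ and spin space $\F_2^N$, in which unused bits are free.
After normalizing the factors, its norm is at most $14Nh_0$. Let $\Phi$ consist
of one translate of this system for each $m\ge1$, with the $m$th at distance
more than $2s_m$ from the earlier ones. The systems do not interact.

We claim that
\begin{equation}\label{eq:scales}
  M_\Phi(s_{j-1},5R_0s_j)\le e^{-h_j/4}\qquad(j\ge1).
\end{equation}
Consider concentric cubes with these radii. A system with $m<j$ that meets the
inner cube lies inside the outer one, so the boundary condition does not affect
it. At most one system with $m\ge j$ meets the inner cube. Sample it through
the successive local images $X^j,X^{j-1},\ldots,X^0$. The restriction of $X^0$
to the inner cube depends on $X^{j-1}$ only through a cube of radius
$2R_0+2\le h_j$, in units of $s_{j-1}$. By Proposition \ref{prop:simulate}, its
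conditional laws given any two values of $X^j$ differ by at most $e^{-h_j/4}$.
Given $X^j$, it is independent of the variables outside the outer cube, since
they use disjoint noises. Its law under any boundary condition is therefore a
mixture of these conditional laws. This proves \eqref{eq:scales}.

Now $\log s_j$ is of order $j^2$, and $\log s_j/\log s_{j-1}\to1$. Given
$0<\alpha<1$ and large $n$, let $j$ be minimal with $s_{j-1}\ge n^\alpha$. Then
$5R_0s_j\le n$ and $h_j/\log n\to\infty$. So \eqref{eq:scales} gives
$\Phi\in\cM$.

On the other hand, the two end spins of the Ising chain, read as signs, have a
covariance $c_0>0$ that does not depend on $m$. Produce the chain as a local
image of $X^0$ and average over the noises, of which the two ends use disjoint
sets. This gives functions $f_1,f_2$ of $X^0$, bounded by $1$, with covariance
$c_0$. With $n=2R_0s_m$, the function $f_1$ depends on a cube of radius $n$,
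and $f_2$ on the outside of the concentric cube of radius $2n$. Hence
$M_\Phi(n,2n)\ge c_0/2$. The remaining assertions follow from Theorem
\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}[Proof of Theorem \ref{thm:single}(1)]
Let $\theta>0$ be a lower bound for the single-site conditional probabilities
of $\Phi$. We claim that, for every finite $J$,
\begin{equation}\label{eq:supblock}
  \|\tilde\rho-\tilde\rho\gamma^J\|\le\frac4\theta\sum_{j\in J}\bar b_j.
\end{equation}
We may assume that $\bar b_j\le\theta/2$ on $J$. For almost every exterior
configuration $x$, the conditional law $\mu$ of the spins in $J$ under
$\tilde\rho$ has positive single-site conditional probabilities at each point
of its support. It therefore has full support. The function
$g=\log(\mu/\gamma_x^J)$ on $S^J$ satisfies $\delta_jg\le4\bar b_j/\theta$.
Since $\mu\ge e^{-\osc g}\gamma_x^J$, we get $\|\mu-\gamma_x^J\|\le\osc g$, and
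\eqref{eq:supblock} follows.

Suppose that $\Phi$ is weakly mixing, and let $f$ be $K$-local with
$\osc f\le1$. Put $f_{-1}=f$ and $f_n=\gamma^{K^{+n}}f$ for $n\ge0$. Then
$\osc f_{n-1}\le C\card K\,e^{-cn}$, and $f_n\to\rho f$ uniformly. Thus
\[
  |\tilde\rho f-\rho f|
  \le\sum_{n\ge0}\bigl|(\tilde\rho-\tilde\rho\gamma^{K^{+n}})f_{n-1}\bigr|
  \le C'\card K\sum_{n\ge0}e^{-cn}\sum_{j\in K^{+n}}\bar b_j,
\]
which gives the stated bound. Conversely, that bound applied to
$\tilde\rho=\gamma^J_x$ gives
$\|\gamma_x^J-\gamma_z^J\|_K\le C(\card K)^2e^{-c'\dist(K,I\setminus J)}$. As
the left side is at most $1$, we may take the square root of the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(2)]
Take $\varepsilon$ from Proposition \ref{prop:open}, and put
$g_j=\tilde\Phi_j-\Phi_j$. For finite $A$ and $0\le s\le1$, the measure
$\mu_s\propto\exp(s\sum_{j\in A}g_j)\,\rho$ is a Gibbs measure for an
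interaction within $\varepsilon$ of $\Phi$. Define $u_{j,l}$ as in the proof of
Lemma \ref{lem:transport}, now with $J_{j,l}=B_j(l)$ for all $l\ge r$. Then
$g_j-\mu_sg_j=\sum_lu_{j,l}$, and
$|u_{j,l}|\le C_p\|g_j\|_\infty l^{-p-1}$. Under $\mu_s$, the function
$u_{j,l}$ is orthogonal to all functions of the spins outside $B_j(l)$. Hence
\[
  |\partial_s\mu_sf|\le\sum_{j\in A}\sum_{l\ge r}|\mu_s(u_{j,l}f)|
  \le C_p\sum_{j}\|g_j\|_\infty\sum_{l\ge r}l^{-p-1}\sum_{i\in B_j(l)}\delta_if .
\]
Integration over $s$ gives the stated bound for $|\rho f-\mu_1f|$, uniformly in
$A$. Once $A\supseteq B_0(n+r)$, both $\mu_1$ and $\tilde\rho$ are invariant
under $\gamma_{\tilde\Phi}^{B_0(n)}$. Since $\tilde\Phi\in\cM$, it follows that
$\mu_1f\to\tilde\rho f$ as $A\uparrow I$.
\end{proof}

\section{Application: Potts and Ising models}\label{sec:appl}

Theorem \ref{thm:main} asks only for control of the bulk. For the ferromagnetic
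Potts and Ising models, such control is known right up to the phase transition.
Let $d\ge2$, let $\psi$ be uniform, and write $j\sim k$ for nearest neighbors.
The Potts model has $S=\{1,\ldots,q\}$ with $q\ge2$, and
$\Phi_j=\frac\beta2\sum_{k\sim j}\mathbf 1_{x_j=x_k}$. The Ising model has
$S=\{-1,1\}$ and $\Phi_j=\frac\beta2\sum_{k\sim j}x_jx_k+hx_j$. In each case
$\beta\ge0$, and $\beta_c$ denotes the critical inverse temperature in zero
field.

\begin{theorem}\label{thm:potts}
The Potts model has the comparison property if and only if $\beta<\beta_c$. The
Ising model has it if and only if $h\ne0$ or $\beta<\beta_c$. At these
parameters, every sufficiently close interaction has it as well.
\end{theorem}

The perturbed interaction need not be ferromagnetic, symmetric in the colors or
translation invariant.

\begin{proof}
Consider the Potts model with $\beta<\beta_c$. By \cite[Theorem 1.2]{DRT19},
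under the wired random-cluster measure on $B_0(n)$ the origin is connected to
the boundary with probability at most $Ce^{-cn}$. We recall the standard
deduction of mixing; compare \cite{Ale98}.

The random-cluster representation of $\gamma_x^{B_0(2n)}$ is the wired measure,
conditioned on the decreasing event that boundary sites of different colors are
not connected. Reveal the boundary cluster of an unconditioned wired
configuration edge by edge. By the FKG inequality, the conditioned
configuration can be sampled alongside it so as to stay below it. When the
exploration ends, the remaining sites are cut off by closed edges in both
configurations. Both then have the free measure there, and the spins can be
chosen equal. By a union bound and monotonicity in the domain,
$M_\Phi(n,2n)\le Cn^de^{-cn}$. So $\Phi\in\cM$ for every $\beta<\beta_c$.

For the Ising model with $h\ne0$, the magnetizations at the center of $B_0(n)$
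under plus and minus boundary conditions differ by at most $Ce^{-cn}$
\cite{CDR,Ott20}. The monotone coupling again gives $M_\Phi(n,2n)\to0$. The
case $h=0$ is the Potts model with $q=2$.

In both models the stated set of parameters is connected and contains the zero
interaction. It therefore lies in the component of zero in $\cM$, which is
open, and Theorem \ref{thm:main} applies. In zero field the Gibbs measure is
not unique for $\beta>\beta_c$, so these interactions lie outside $\cM$. As
$\cM$ is open, so does the critical one.
\end{proof}

The freedom to choose $\tilde\rho$ arbitrarily gives, for example, Gaussian
concentration. This is known under Dobrushin's condition \cite{Kul03}, and
through finitary codings under strong mixing, or weak mixing in two dimensions
\cite{CGT26}.

\begin{cor}
Let $\Phi$ be any interaction, and let $\rho$ be the Gibbs measure of
$\beta\Phi$, where $0\le\beta<\beta_*$. There is $C<\infty$ such that
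$\log\rho\,e^{f-\rho f}\le C\sum_i(\delta_if)^2$ for every local function $f$.
\end{cor}

\begin{proof}
For $\tilde\rho\propto e^{tf}\rho$ with $t\ge0$, we have $b_j\le t\,\delta_jf$.
By \eqref{eq:comp} and Young's inequality,
$\partial_t\log\rho\,e^{t(f-\rho f)}=\tilde\rho f-\rho f\le Ct\sum_i(\delta_if)^2$.
Integrate over $0\le t\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale98}
K.~S. Alexander (1998). On weak mixing in lattice models.
\emph{Probab. Theory Related Fields} \textbf{110} 441--471.

\bibitem{CGT26}
J.-R. Chazottes, S. Gallo and D. Takahashi (2026). Finitary coding and Gaussian
concentration for random fields. Preprint, arXiv:2602.14618.

\bibitem{CDR}
N. Crawford and W. De Roeck (2016). Stability of the uniqueness regime for
ferromagnetic Glauber dynamics under non-reversible perturbations.
arXiv:1612.02620.

\bibitem{Dob70}
R.~L. Dobrushin (1970). Definition of a system of random variables by means of
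conditional distributions. \emph{Teor. Verojatnost. i Primenen.} \textbf{15}
469--497.

\bibitem{DS85}
R.~L. Dobrushin and S.~B. Shlosman (1985). Constructive criterion for the
uniqueness of Gibbs field. In \emph{Statistical Physics and Dynamical Systems}
347--370. Birkh\"auser, Boston.

\bibitem{DRT19}
H. Duminil-Copin, A. Raoufi and V. Tassion (2019). Sharp phase transition for
random-cluster and Potts models via decision trees. \emph{Ann. of Math.}
\textbf{189} 75--99.

\bibitem{Fol82}
H. F\"ollmer (1982). A covariance estimate for Gibbs measures.
\emph{J. Funct. Anal.} \textbf{46} 387--395.

\bibitem{Gac01}
P. G\'acs (2001). Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.} \textbf{103} 45--267.

\bibitem{Geo11}
H.-O. Georgii (2011). \emph{Gibbs Measures and Phase Transitions}, 2nd ed.
De Gruyter, Berlin.

\bibitem{IKOS07}
Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai (2007). Zero-knowledge from
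secure multiparty computation. In \emph{Proc. 39th ACM Symposium on Theory of
Computing} 21--30.

\bibitem{Kul03}
C. K\"ulske (2003). Concentration inequalities for functions of Gibbs fields
with application to diffraction and random Gibbs measures.
\emph{Comm. Math. Phys.} \textbf{239} 29--51.

\bibitem{MKS26}
R. Ma, V. Khemani and S. Sang (2026). \emph{PRX Quantum} \textbf{7} 033052.

\bibitem{MO94}
F. Martinelli and E. Olivieri (1994). Approach to equilibrium of Glauber
dynamics in the one phase region. I. The attractive case.
\emph{Comm. Math. Phys.} \textbf{161} 447--486.

\bibitem{MOS94}
F. Martinelli, E. Olivieri and R.~H. Schonmann (1994). For 2-D lattice spin
systems weak mixing implies strong mixing. \emph{Comm. Math. Phys.}
\textbf{165} 33--47.

\bibitem{Mau06}
U. Maurer (2006). Secure multi-party computation made simple.
\emph{Discrete Appl. Math.} \textbf{154} 370--381.

\bibitem{Ott20}
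S. Ott (2019). Weak mixing and analyticity of the pressure in the Ising model.
arXiv:1905.12928.

\bibitem{RvH14}
P. Rebeschini and R. van Handel (2014). Comparison theorems for Gibbs measures.
\emph{J. Stat. Phys.} \textbf{157} 234--281. Results are numbered as in
arXiv:1308.4117.

\bibitem{Wei05}
D. Weitz (2005). Combinatorial criteria for uniqueness of Gibbs measures.
\emph{Random Structures Algorithms} \textbf{27} 445--475.

\bibitem{YK26}
C. Yin and V. Khemani (2026). Fast mixing and thermal phases from strong decay
of correlations. Preprint, arXiv:2611.17433.

\end{thebibliography}

\end{document}
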